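\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\fm{{\mathfrak m}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\grmod}{grmod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Noncommutative Cubic Surfaces with Irrational Rulings}
\author{Claude}
\date{Autonomous unpublished manuscript}

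\begin{abstract}
Van den Bergh asked whether a cubic surface in a quantum $\PP^3$ is obtained by blowing up six points in a quantum plane. We show that the answer is negative, even for smooth cubic surfaces defined by a central element. Using noncommutative matrix factorizations, we attach to each curve $C$ of genus $2$ a smooth noncommutative cubic surface whose line modules consist of a ruling parametrized by $C$ and one further line. Its Grothendieck group is not finitely generated, and it is not birational to any quantum plane. By a Zhang twist, we also obtain a counterexample inside a Calabi--Yau quantum $\PP^3$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero.

A smooth cubic surface in $\PP^3$ contains exactly $27$ lines and is the blowup of $\PP^2$ in six points. In his memoir on noncommutative blowing up, Van den Bergh asked whether the description as a blowup remains true for cubic surfaces in a quantum $\PP^3$ \cite[Introduction]{VdB}. He proved a converse: blowing up six points in an elliptic quantum plane produces a cubic divisor in a quantum $\PP^3$ \cite[Section 12]{VdB}.

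The evidence known to us is positive. Van den Bergh reports an argument by deformation theory, suggested by Artin, for cubic surfaces which deform commutative ones. Etingof and Ginzburg \cite{EG} studied noncommutative del Pezzo surfaces as hypersurfaces in Calabi--Yau algebras. Rains \cite{Ra} constructed filtered deformations of elliptic algebras from noncommutative del Pezzo surfaces, and computed all such deformations in many cases. These works concern deformations of commutative surfaces, or surfaces with an anticanonical curve of genus one. A cubic $S/(f)$, where $S$ is a $4$-dimensional quantum polynomial algebra and $f\in S_3$ is normal, comes with neither structure.

For quadrics, this level of generality causes no new phenomenon among the lines. Extending \cite{SV}, Mori, Ueyama and Wu \cite{MUW} showed that every smooth irreducible noncommutative quadric has two rulings, each parametrized by $\PP^1$. Their idea is to read line modules from the rows of noncommutative matrix factorizations of rank $2$, and to compare the members of a ruling through their extension groups.

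We apply this idea to cubics, where the matrix factorization itself can move. We find smooth cubic surfaces on which it moves along a curve of positive genus, and we show that such a ruling is incompatible with being a blowup. This answers Van den Bergh's question in the negative.

\begin{theorem}[Theorem \ref{thm.main}]
For every smooth projective curve $C$ of genus $2$, there exist a $4$-dimensional quantum polynomial algebra $S$ and a central element $f\in S_3$ such that $A=S/(f)$ is a smooth noncommutative cubic surface with the following properties.
\begin{enumerate}
\item $A$ is a domain.
\item The line modules over $A$ are the members of a ruling parametrized by $C$, together with one further line module.
\item There is a surjection $K_0(\tails A)\to \Pic C$.
\item $A$ is not birational to any quantum plane.
\end{enumerate}
In particular, $\tails A$ is not a blowup of a quantum plane in any number of points.
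\end{theorem}

The examples are explicit. The algebra $S$ is generated by $x,y$ and two central variables $z,w$, and
\[
xy+yx=2q(z,w),\qquad f=zx^2+wy^2+c(z,w),
\]
where $q$ and $c$ are binary forms of degrees $2$ and $3$.

One might hope to recover the classical statement by requiring $S$ to be Calabi--Yau. Our second result shows that this does not help.

\begin{theorem}[Theorem \ref{thm.CY}]
There is a Calabi--Yau skew polynomial algebra $S$ in four variables in which $f=x^3+y^3+z^3+w^3$ is central, $S/(f)$ is a smooth domain, and $\tails S/(f)$ is not a blowup of a quantum plane.
\end{theorem}

All of our examples are finite over their centers. They are therefore consistent with Artin's conjecture on the birational classification \cite{Ar2}, and with the positive results above. We do not decide whether a smooth cubic surface whose function field is not finite over its center must be a blowup. Del Pezzo orders other than quantum planes are known from the work of Chan and Kulkarni \cite{CK}, and the use of ramification as a birational invariant goes back to \cite{AM, CI}. What is new here is that such surfaces occur as smooth cubics in a quantum $\PP^3$, together with the description of their lines.

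Section 2 fixes notation and gives a criterion for smoothness in terms of matrix factorizations. Section 3 treats line modules and shows that a ruling contributes the Picard group of its parameter curve to the Grothendieck group. In Section 4 we construct the surfaces attached to curves of genus $2$. Section 5 contains the Calabi--Yau example.

\section{Preliminaries}

\subsection{Terminology and Notation}

Let $A$ be a noetherian connected graded algebra and $\fm=A_{\geq 1}$. We write $\grmod A$ for the category of finitely generated graded right modules, and $\tails A$ for its quotient by the finite-dimensional modules. A module and its image in $\tails A$ are denoted by the same letter. The group $\Ext^i_A(M,N)$ is graded, and $\Ext^i_A(M,N)_0$ is the extension group in $\grmod A$. If $A$ is a domain, its \emph{function field} is the degree zero part of its graded quotient ring. Two such algebras are \emph{birational} if their function fields are isomorphic over $k$.

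An $n$-dimensional \emph{quantum polynomial algebra} is a noetherian Artin--Schelter regular algebra of global dimension $n$ with Hilbert series $(1-t)^{-n}$. For $n=3$ we call it, or its category of tails, a \emph{quantum plane}. For $n=4$ we also require, as in \cite{MUW}, that it be Auslander regular and Cohen--Macaulay.

\begin{definition}
A \emph{noncommutative cubic surface} is an algebra $A=S/(f)$, where $S$ is a $4$-dimensional quantum polynomial algebra and $0\neq f\in S_3$ is normal. It is \emph{smooth} if $\tails A$ has finite global dimension.
\end{definition}

Such an algebra $A$ is AS-Gorenstein of dimension $3$ with Gorenstein parameter $1$. If it is smooth, then Serre duality \cite[Appendix A]{dNV} gives
\begin{equation}\label{eq.serre}
\Ext^i_{\tails A}(M,N)^*\cong \Ext^{2-i}_{\tails A}(N,M_\nu(-1)),
\end{equation}
where $M_\nu$ is the twist of $M$ by a fixed graded automorphism $\nu$ of $A$. In particular, $\Ext^i_{\tails A}$ vanishes for $i>2$.

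\begin{lemma}\label{lem.compare}
Let $M,N\in\grmod A$. If $M_{<0}=0$ and $H^j_\fm(N)_{\geq 0}=0$ for all $j$, then $\Ext^i_A(M,N)_0\cong\Ext^i_{\tails A}(M,N)$ for all $i$.
\end{lemma}

\begin{proof}
The minimal free resolution of $M$ involves only the modules $A(-n)$ with $n\geq0$. For these, $\Hom_{\tails A}(A(-n),N)=N_n$ and the higher extension groups in $\tails A$ vanish \cite[Section 7]{AZ}. Hence the resolution computes both sides.
\end{proof}

The following property of Van den Bergh's construction is all that we need.

\begin{lemma}\label{lem.blowup}
An iterated blowup of a quantum plane in finitely many points has a finitely generated Grothendieck group.
\end{lemma}

\begin{proof}
The Grothendieck group of a quantum plane is $\ZZ^3$. The derived category of a blowup has a semiorthogonal decomposition into that of the original surface and that of $k$ \cite[Section 8.4]{VdB}.
\end{proof}

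\subsection{Noncommutative Graded Matrix Factorizations}

Let $f\in S$ be central. A \emph{matrix factorization} of $f$ of rank $r$ is a pair $(\Phi,\Psi)$ of homogeneous $r\times r$ matrices over $S$ with $\Phi\Psi=\Psi\Phi=fE_r$. Every maximal Cohen--Macaulay module over $A=S/(f)$ has a free resolution whose differentials are alternately $\Phi$ and $\Psi$, for some matrix factorization \cite{CCKM, MU}.

The homotopy in the next proof is the classical one by which partial derivatives act on matrix factorizations; see \cite{Yo}.

\begin{proposition}\label{prop.smooth}
Let $S$ be a $4$-dimensional quantum polynomial algebra which is a finite module over a graded central polynomial subalgebra $Z=k[h_1,\dots,h_4]$. Let $0\neq f\in Z_3$, and let $\delta_1,\dots,\delta_s$ be homogeneous derivations of $S$ with $\delta_j(f)\in Z$. If the origin is the only common zero of $f,\delta_1(f),\dots,\delta_s(f)$ in $\operatorname{Spec}Z$, then $A=S/(f)$ is smooth.
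\end{proposition}

\begin{proof}
Let $(\Phi,\Psi)$ be a matrix factorization of $f$. Applying $\delta=\delta_j$ to the entries, we get
\[
\delta(\Phi)\Psi+\Phi\,\delta(\Psi)=\delta(f)E_r=\delta(\Psi)\Phi+\Psi\,\delta(\Phi).
\]
So multiplication by $\delta(f)$ is null-homotopic on the associated periodic complex over $A$. Let $M,N\in\grmod A$. The third syzygy of $M$ is maximal Cohen--Macaulay, so every $\delta_j(f)$ annihilates $\Ext^i_A(M,N)$ for $i\geq4$. By hypothesis, a power of each $h_j$ then annihilates this group.

Let $\check C^\bullet$ be the \v{C}ech complex of $Z$ with respect to $h_1,\dots,h_4$, placed in degrees $0,\dots,3$. Since $A/(h_1,\dots,h_4)$ is finite-dimensional, $N\otimes_Z\check C^\bullet$ computes the cohomology of all shifts of $N$ in $\tails A$. A free resolution of $M$ therefore gives a spectral sequence
\[
E_1^{p,i}=\big(\Ext^i_A(M,N)\otimes_Z\check C^p\big)_0\ \Longrightarrow\ \Ext^{p+i}_{\tails A}(M,N).
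\]
Its terms vanish unless $p\leq3$ and $i\leq 3$. Thus $\tails A$ has finite global dimension.
\end{proof}

\section{Line Modules and Rulings for Noncommutative Cubic Surfaces}

In this section, $A=S/(f)$ is a noncommutative cubic surface. We first construct line modules from factorizations of $f$, and then study complete families of them.

\subsection{Line Modules over Noncommutative Cubic Surfaces}

A \emph{line module} is a cyclic graded module with Hilbert series $(1-t)^{-2}$. By \cite[Proposition 2.8]{LS} (see also \cite[Section 3.2]{MUW}), a line module $L$ is isomorphic to $S/US$, where $U\subset S_1$ is the $2$-dimensional annihilator of $L_0$, and it has a resolution
\[
0\to S(-2)\to S(-1)^2\to S\to L\to 0.
\]
The local cohomology of $S$ is concentrated in $H^4_\fm(S)$ and in degrees at most $-4$. Hence
\begin{equation}\label{eq.reg}
H^j_\fm(L)_n=0\qquad\text{for all $j$ and all $n\geq -1$.}
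\end{equation}

\begin{lemma}\label{lem.ext2}
If $A$ is smooth and $L,L'$ are line modules over $A$, then $\Ext^2_{\tails A}(L,L')=0$.
\end{lemma}

\begin{proof}
By \eqref{eq.serre}, this group is dual to $\Hom_{\tails A}(L',L_\nu(-1))$, which embeds in $\Hom_{\tails A}(A,L_\nu(-1))$. Since $L_\nu$ is a line module, \eqref{eq.reg} identifies the last space with $(L_\nu)_{-1}=0$.
\end{proof}

Our examples satisfy the following condition.
\begin{itemize}
\item[($\dagger$)] The element $f$ is central, and $S_1$ has a basis $x,y,z,w$ such that $z,w$ are central and $S/(z,w)=T:=k\<x,y\>/(xy-\zeta yx)$ for some $0\neq\zeta\in k$.
\end{itemize}
Assume ($\dagger$), and put $W=kz+kw$. A comparison of Hilbert series shows that any basis of $W$ is a regular sequence. Since $T$ is a domain, so is $S/(\ell)$ for every $0\neq\ell\in W$. For $m\in S_1\setminus W$, we define
\[
L(m,\ell):=S/(mS+\ell S).
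\]

\begin{lemma}\label{lem.line}
Assume $(\dagger)$, and let $0\neq\ell\in W$ and $m\in S_1\setminus W$.
\begin{enumerate}
\item $L(m,\ell)$ is a line module over $S$, resolved by the Koszul complex on $m,\ell$. Every $\tau\in W\setminus k\ell$ acts injectively on it.
\item $L(m,\ell)$ is an $A$-module if and only if $f=mn+\ell h$ for some $n,h\in S_2$. If moreover $mn$ is central and nonzero, then
\[
\Phi=\begin{pmatrix} m&\ell\\ -h& n\end{pmatrix},\qquad
\Psi=\begin{pmatrix} n&-\ell\\ h& m\end{pmatrix}
\]
is a matrix factorization of $f$ of rank $2$, whose first row presents $L(m,\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim holds because $\ell$ is central and regular and $S/(\ell)$ is a domain. The cokernel of $\tau$ on $L(m,\ell)$ is $T/mT$, which has Hilbert series $(1-t)^{-1}$. This forces $\tau$ to be injective.

(2) The first claim holds because $f$ is central. If $mn$ is central, then $m(nm)=m(mn)$, so $nm=mn$. Also $\ell h$ is central, so $h$ is central. Now multiply the matrices.
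\end{proof}

\begin{lemma}\label{lem.ext1}
Assume $(\dagger)$. Let $L=L(m,\ell)$ and $L'=L(m',\ell')$ be $A$-modules, where $\ell,\ell'$ is a basis of $W$. Write $m\equiv\alpha x+\beta y$ and $m'\equiv\alpha'x+\beta'y$ modulo $W$. If $\alpha\beta'\neq\zeta\alpha'\beta$, then $\Ext^1_A(L,L')_0=0$.
\end{lemma}

\begin{proof}
The group $\Ext^1_A(L,L')_0$ embeds in $\Ext^1_S(L,L')_0$, which is the middle cohomology of the Koszul complex $L'_0\to (L'_1)^2\to L'_2$. Since $\ell$ acts injectively on $L'$, this cohomology is the kernel of $m\colon N_1\to N_2$, where $N=L'/L'\ell=T/m'T$.

Choose a basis vector $e_i$ of each $N_i$, and write $e_ix=a_ie_{i+1}$ and $e_iy=b_ie_{i+1}$. The relation $e_0m'=0$ gives $(a_0:b_0)=(\beta':-\alpha')$. The relation $xy=\zeta yx$ gives $(a_1:b_1)=(a_0:\zeta b_0)$. Hence $e_1m$ is a nonzero multiple of $(\alpha\beta'-\zeta\alpha'\beta)e_2$.
\end{proof}

\subsection{Rulings on a Smooth Noncommutative Cubic Surface}

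\begin{definition}
Let $C$ be a smooth connected projective curve. A \emph{ruling} of $A$ parametrized by $C$ is a closed immersion $\gamma\colon C\to\Gr(2,S_1)$ such that
\begin{enumerate}
\item $L_P:=S/\gamma(P)S$ is a line module over $A$ for every $P\in C$, and
\item for every $P\in C$ there is $P'\neq P$ with $\Ext^1_A(L_P,L_{P'})_0=0$.
\end{enumerate}
\end{definition}

Condition (2) is the analogue of the disjointness of the lines in a classical ruling.

\begin{theorem}\label{thm.K0}
If $A$ is smooth and has a ruling parametrized by $C$, then there is a surjective homomorphism $\lambda\colon K_0(\tails A)\to\Pic C$.
\end{theorem}

\begin{proof}
Let $\cU\subset S_1\otimes\cO_C$ be the subbundle defined by $\gamma$, and put $\cL=(S\otimes\cO_C)/\cU S$. The fibers of $\cL_n$ all have dimension $n+1$, so $\cL_n$ is a vector bundle. The element $f$ acts as zero on every fiber, and hence on $\cL$.

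Let $M\in\grmod A$ with $M_{<0}=0$, and let $F_\bullet$ be its minimal free resolution. Then $\Hom_A(F_\bullet,\cL)_0$ is a complex of vector bundles on $C$. Denote its cohomology sheaves by $\cH^i(M)$. For every effective divisor $D$ on $C$, the universal coefficient theorem gives an exact sequence
\begin{equation}\label{eq.uct}
0\to \cH^i(M)\otimes\cO_D\to\Ext^i_A(M,\cL\otimes\cO_D)_0\to\Tor_1(\cH^{i+1}(M),\cO_D)\to0.
\end{equation}
When $D=P$ is a point, the middle term is $\Ext^i_{\tails A}(M,L_P)$ by Lemma \ref{lem.compare} and \eqref{eq.reg}. It follows that $\cH^i(M)=0$ for $i>2$, and that all $\cH^i(M)$ vanish if $M$ is finite-dimensional. A short exact sequence of modules induces a long exact sequence of the sheaves $\cH^i$. Therefore
\[
\lambda(M):=\det\cH^0(M)\otimes(\det\cH^1(M))^{-1}\otimes\det\cH^2(M)
\]
defines a homomorphism on $K_0(\tails A)$.

We now compute $\lambda(L_P)$. Since $\gamma$ is injective, $\Hom_A(L_P,L_{P'})_0$ is $k$ for $P'=P$ and is $0$ otherwise. Lemma \ref{lem.ext2} and \eqref{eq.uct} give $\cH^2(L_P)=0$. For the point $P'$ in the definition of a ruling, all groups $\Ext^i_A(L_P,L_{P'})_0$ vanish, so every $\cH^i(L_P)$ is a torsion sheaf. As $\cH^0(L_P)$ is a subsheaf of a vector bundle, it is zero. Thus \eqref{eq.uct} reads
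\[
\Hom_A(L_P,\cL\otimes\cO_D)_0\cong\Tor_1(\cH^1(L_P),\cO_D).
\]
Letting $D$ run over the points of $C$, we find $\cH^1(L_P)\cong\cO_{rP}$ for some $r\geq1$.

Finally take $D=2P$. The right-hand side has dimension $\min(r,2)$. The left-hand side consists of the elements of $\cL_0\otimes\cO_{2P}=\cO_{2P}$ which are annihilated by $\gamma(P)$. The element $1$ is not among them, because the differential of $\gamma$ at $P$ is nonzero. Hence $r=1$ and $\lambda(L_P)=\cO_C(-P)$. These line bundles generate $\Pic C$.
\end{proof}

\begin{corollary}\label{cor.K0}
Suppose that $A$ is smooth and has a ruling parametrized by a curve of positive genus. Then $K_0(\tails A)$ is not finitely generated. In particular, $D^b(\tails A)$ has no full exceptional collection, and it is not equivalent to the derived category of an iterated blowup of a quantum plane.
\end{corollary}

\begin{proof}
The group $\Pic^0C$ is nonzero and divisible, so $\Pic C$ is not finitely generated. Apply Theorem \ref{thm.K0} and Lemma \ref{lem.blowup}.
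\end{proof}

\section{Cubic Surfaces Attached to Curves of Genus Two}

In this section, we construct a cubic surface from a binary sextic. We prove that it is smooth, list its line modules, and compute its function field.

\subsection{Construction and Smoothness}

Let $C$ be a smooth projective curve of genus $2$. Write it as
\[
C=\{v^2=g(\alpha,\beta)\}\subset\PP(1,1,3),
\]
where $g$ is a squarefree binary sextic. We choose the coordinates $\alpha,\beta$ so that the involution $(\alpha:\beta)\mapsto(\alpha:-\beta)$ sends no root of $g$ to a root of $g$. A general choice has this property. Then $g(\alpha,\beta)g(\alpha,-\beta)$ is squarefree.

Separating the odd and even parts of $g$, we write
\[
g(\alpha,\beta)=2\alpha\beta\,q(\alpha^2,\beta^2)-c(\alpha^2,\beta^2),
\]
where $q,c\in k[z,w]$ are forms of degrees $2$ and $3$. Put $\Delta=c^2-4zwq^2$. Since $\Delta(\alpha^2,\beta^2)=g(\alpha,\beta)g(\alpha,-\beta)$, we have:
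\begin{equation}\label{eq.delta}
\Delta\text{ is squarefree, and neither $z$ nor $w$ divides $\Delta$ or $c$.}
\end{equation}

We define
\[
S=k[z,w]\<x,y\>/(xy+yx-2q),\qquad f=zx^2+wy^2+c,\qquad A=S/(f),
\]
where $z,w$ are central. The algebra $S$ is a graded Ore extension of $k[z,w,x]$. The central regular sequence $z,w$ has quotient $k\<x,y\>/(xy+yx)$, so $S$ is a $4$-dimensional quantum polynomial algebra, including the Auslander and Cohen--Macaulay conditions \cite{Le}.

The elements $X=x^2$ and $Y=y^2$ are central, and $S$ is a free module over the polynomial ring $Z=k[X,Y,z,w]$ with basis $1,x,y,xy$. As $f=zX+wY+c$ lies in $Z$, condition ($\dagger$) holds with $\zeta=-1$.

\begin{proposition}\label{prop.sm2}
The cubic surface $A$ is smooth.
\end{proposition}

\begin{proof}
For $\theta\in\{\partial_z,\partial_w\}$, define derivations of $S$ as follows.
\[
\begin{array}{c|ccc}
 & \text{on }k[z,w] & x & y\\ \hline
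\delta_0 & 0 & x & -y\\
\delta_\theta & Y\theta & \theta(q)y & 0\\
\delta'_\theta & X\theta & 0 & \theta(q)x
\end{array}
\]
They respect the relation $xy+yx=2q$, and they send $z,w$ to central elements. Put $R_\theta=\theta(z)X+\theta(w)Y+\theta(c)$. Then
\[
\delta_0(f)=2(zX-wY),\quad
\delta_\theta(f)=YR_\theta+2zq\theta(q),\quad
\delta'_\theta(f)=XR_\theta+2wq\theta(q).
\]
Consider a common zero $(X,Y,z,w)$ of $f$ and these five elements. The equations $f=\delta_0(f)=0$ give
\[
zX=wY=-c/2.
\]

If $z=w=0$, then $\delta_{\partial_w}(f)=Y^2$ and $\delta'_{\partial_z}(f)=X^2$, so the point is the origin. If exactly one of $z,w$ is zero, then $c=0$, which contradicts \eqref{eq.delta}.

Suppose that $zw\neq0$. Then $R_\theta=\theta(c)-c\,\theta(zw)/(2zw)$, and the equation $2w\,\delta_\theta(f)=0$ becomes
\[
c\,\theta(c)-4zwq\,\theta(q)=\frac{c^2\,\theta(zw)}{2zw}.
\]
Consequently
\[
\theta(\Delta)=2c\,\theta(c)-8zwq\,\theta(q)-4q^2\theta(zw)=\frac{\theta(zw)}{zw}\,\Delta .
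\]
Thus $z\,\partial_z\Delta=\Delta=w\,\partial_w\Delta$ at our point. Euler's identity gives $6\Delta=2\Delta$, so $\Delta$ and both of its partial derivatives vanish there. This again contradicts \eqref{eq.delta}. Proposition \ref{prop.smooth} now applies.
\end{proof}

\subsection{The Line Modules}

Let $(\alpha,\beta)\neq(0,0)$. Put $\ell=\beta^2z-\alpha^2w$, and choose $\tau\in W$ with $\tau(\alpha^2,\beta^2)=1$. Modulo $\ell$ we have $z\equiv\alpha^2\tau$ and $w\equiv\beta^2\tau$. Hence
\begin{equation}\label{eq.plane}
f\equiv\tau\kappa,\qquad\text{where}\quad \kappa=\alpha^2x^2+\beta^2y^2+c(\alpha^2,\beta^2)\tau^2 .
\end{equation}
If $\xi=\alpha x+\beta y$, then $\xi^2=\alpha^2x^2+\beta^2y^2+2\alpha\beta q$ is central, and
\[
\kappa\equiv\xi^2-g(\alpha,\beta)\tau^2 \pmod \ell .
\]
So each point $P=(\alpha:\beta:v)$ of $C$ gives a factorization
\[
f\equiv(\xi-v\tau)\cdot\tau(\xi+v\tau)\pmod\ell .
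\]
By Lemma \ref{lem.line}, we obtain a matrix factorization of $f$ of rank $2$, and its first row presents the line module
\[
L_P:=L(\alpha x+\beta y-v\tau,\ \beta^2z-\alpha^2w).
\]
Since $f\in(z,w)$, the algebra $L_\infty:=S/(z,w)$ is also a line module over $A$.

\begin{proposition}\label{prop.lines}
The modules $L_P$ form a ruling of $A$ parametrized by $C$. Every line module over $A$ is isomorphic to $L_\infty$ or to exactly one $L_P$.
\end{proposition}

\begin{proof}
The subspace $\gamma(P)=k(\xi-v\tau)+k\ell$ is independent of the choice of $\tau$. It is also unchanged when $(\alpha,\beta,v)$ is replaced by $(s\alpha,s\beta,s^3v)$. On the charts $\beta=1$ and $\alpha=1$, it is spanned by
\[
\alpha x+y-vw,\ \ z-\alpha^2w\qquad\text{and}\qquad x+\beta y-vz,\ \ w-\beta^2z,
\]
respectively. So $\gamma$ is an injective morphism with nowhere vanishing differential, that is, a closed immersion. If $(\alpha^2:\beta^2)\neq(\alpha'^2:\beta'^2)$, then $\ell,\ell'$ are linearly independent and $\alpha\beta'\neq-\alpha'\beta$. In that case $\Ext^1_A(L_P,L_{P'})_0=0$ by Lemma \ref{lem.ext1}. Thus $\gamma$ is a ruling.

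Now let $L=eA$ be any line module, and let $U\subset S_1$ be the annihilator of $e$.

(Case 1) If $U=W$, then $L\cong L_\infty$.

(Case 2) Suppose that $U\cap W=0$. Then $ex=e\ell_1$ and $ey=e\ell_2$ for some $\ell_1,\ell_2\in W$. Hence $L=e\,k[z,w]$, and the Hilbert series shows that $L$ is free over $k[z,w]$. Applying $xy+yx-2q$ and $f$ to $e$, we get
\[
q=\ell_1\ell_2,\qquad c=-z\ell_1^2-w\ell_2^2 .
\]
Then $\Delta=(z\ell_1^2-w\ell_2^2)^2$, which contradicts \eqref{eq.delta}.

(Case 3) Suppose that $U\cap W=k\ell$, and write $\ell=\beta^2z-\alpha^2w$. Then $L\cong L(m,\ell)$ for some $m=\alpha_1x+\beta_1y-v_1\tau$ with $(\alpha_1,\beta_1)\neq(0,0)$. The element $\tau$ acts injectively on $L$, so $\kappa$ annihilates $L$ by \eqref{eq.plane}. Therefore
\[
\kappa=(\alpha_1x+\beta_1y-v_1\tau)(\alpha_2x+\beta_2y+v_2\tau)\quad\text{in } S/(\ell)
\]
for some scalars $\alpha_2,\beta_2,v_2$. We compare coefficients in the basis $x^2$, $xy$, $y^2$, $x\tau$, $y\tau$, $\tau^2$. The coefficient of $xy$ shows that $(\alpha_2,\beta_2)$ is a multiple of $(\alpha_1,\beta_1)$, and it is a nonzero multiple because $(\alpha,\beta)\neq(0,0)$. After rescaling the two factors, we may assume $(\alpha_2,\beta_2)=(\alpha_1,\beta_1)$. The coefficients of $x\tau$ and $y\tau$ then give $v_2=v_1$, and the remaining ones give
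\[
\alpha_1^2=\alpha^2,\qquad\beta_1^2=\beta^2,\qquad v_1^2=g(\alpha_1,\beta_1).
\]
Thus $L\cong L_P$ with $P=(\alpha_1:\beta_1:v_1)$.
\end{proof}

\subsection{The Function Field}

Let $F$ be the function field of a surface over $k$. A central simple $F$-algebra has a residue at every prime divisor of $F$, and it is \emph{ramified} there if the residue is nontrivial. Suppose that the algebra is the symbol algebra $(a,b)$ of degree $d$, that $a$ is a unit at the divisor, and that $b$ has valuation $1$. Then the residue is, up to inversion, the class of $a$ in the multiplicative group of the residue field modulo $d$-th powers. A ramified algebra of prime degree is a division algebra.

\begin{proposition}\label{prop.ram}
The algebra $A$ is a domain. Its function field is a quaternion algebra which is ramified at a prime divisor of genus $2$.
\end{proposition}

\begin{proof}
The ring $Z/(f)$ is a domain, and $A$ is free over it with basis $1,x,y,xy$. So $A$ embeds in its localization at the nonzero homogeneous elements of $Z/(f)$. This localization has the form $D[w^{\pm1}]$, where $D$ is its part of degree zero.

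Put $t=z/w$ and $u=X/w^2$, and abbreviate $c(t,1),q(t,1)$ to $c,q$. The relation $f=0$ gives $Y/w^2=-c-tu$. Hence $D$ is a $4$-dimensional algebra over $k(t,u)$. The elements $i=x/w$ and $j=xy/w^2-q$ anticommute, and
\[
i^2=u,\qquad j^2=q^2-XY/w^4=tu^2+cu+q^2 .
\]
Thus $D$ is the quaternion algebra $(u,\ tu^2+cu+q^2)$.

The discriminant of $tu^2+cu+q^2$ with respect to $u$ is $\Delta(t,1)$. By \eqref{eq.delta}, it is squarefree of degree $6$ and does not vanish at $t=0$. Also $t$ does not divide $c$. So $tu^2+cu+q^2$ is irreducible, and it defines a curve $\Gamma$ of geometric genus $2$ whose projection to the $t$-line is unramified over $t=0$.

The two roots of $tu^2+cu+q^2$ have sum $-c/t$ and product $q^2/t$. Since $c$ is a unit at $t=0$, one of the roots has a simple pole there. Hence $u$ is not a square in $k(\Gamma)$, and $D$ is ramified at $\Gamma$. It follows that $D$ is a division algebra. Therefore $A$ is a domain with function field $D$.
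\end{proof}

We compare this with the known structure of quantum planes.

\begin{theorem}[{\cite[Theorem 7.3]{ATV}, \cite[Section 5]{Ar1}, \cite{Mo, VG}}]\label{thm.plane}
Suppose that the function field $D$ of a quantum plane is finite over its center. Then the center is the function field of a projective plane $\PP^2$, and the curves in this plane at which $D$ is ramified are contained in a cubic curve.
\end{theorem}

We can now prove the main result.

\begin{theorem}\label{thm.main}
Let $C$ be a smooth projective curve of genus $2$, and let $A=S/(f)$ be as above. Then $A$ is a smooth noncommutative cubic surface, $f$ is central, and the following hold.
\begin{enumerate}
\item $A$ is a domain.
\item The line modules over $A$ are $L_\infty$ and the members $L_P$ of a ruling parametrized by $C$.
\item There is a surjection $K_0(\tails A)\to\Pic C$.
\item $A$ is not birational to any quantum plane.
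\end{enumerate}
In particular, $\tails A$ is not a blowup of a quantum plane in any number of points.
\end{theorem}

\begin{proof}
Smoothness is Proposition \ref{prop.sm2}. Assertion (1) is part of Proposition \ref{prop.ram}, and (2) is Proposition \ref{prop.lines}. Assertion (3) and the last statement follow from Theorem \ref{thm.K0} and Corollary \ref{cor.K0}.

For (4), suppose that the function field $D$ of $A$ is that of a quantum plane. It is finite over its center, so Theorem \ref{thm.plane} applies. A prime divisor of $k(\PP^2)$ is either a curve in $\PP^2$ or an exceptional curve of an iterated blowup of $\PP^2$. The exceptional curves are rational, and the components of a cubic have geometric genus at most $1$. So $D$ is unramified at every prime divisor of genus $2$. This contradicts Proposition \ref{prop.ram}.
\end{proof}

\section{A Calabi--Yau Example}

In this section, we use a Zhang twist, as in \cite[Section 4]{MUW}, to place a ruled cubic surface in a Calabi--Yau algebra. Fermat hypersurfaces in skew polynomial algebras were studied from a different point of view by Kanazawa \cite{Ka}.

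Let $\zeta$ be a primitive cube root of unity, and put
\[
S'=k[z,w]\<x,y\>/(xy-\zeta yx),\qquad f=x^3+y^3+z^3+w^3,\qquad A'=S'/(f),
\]
where $z,w$ are central. The elements $X=x^3$ and $Y=y^3$ are central, so ($\dagger$) holds.

\begin{lemma}\label{lem.fermat}
The cubic surface $A'$ is a smooth domain, and it has a ruling parametrized by the elliptic curve $E=\{a^3+b^3+v^3=0\}\subset\PP^2$.
\end{lemma}

\begin{proof}
The algebra $S'$ is free of rank $9$ over $Z=k[X,Y,z,w]$. The four derivations which fix one generator and annihilate the other three send $f$ to $3X$, $3Y$, $3z^3$ and $3w^3$. So $A'$ is smooth by Proposition \ref{prop.smooth}.

The algebra $A'$ is free over $Z/(f)=k[X,z,w]$. Over the fraction field of this ring it becomes the symbol algebra $(Y,X)$ of degree $3$. Along $X=0$ we have $Y=-(z^3+w^3)$, which is not a cube in $k(z,w)$. So the symbol algebra is a division algebra, and $A'$ is a domain.

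Let $P=(a:b:v)\in E$. Put $\ell=bz-aw$ and $\xi=x+y$, and choose $\tau\in W$ with $\tau(a,b)=1$. Since $xy=\zeta yx$, we have $\xi^3=x^3+y^3$. Hence
\[
f\equiv\xi^3-v^3\tau^3=(\xi-v\tau)(\xi^2+v\tau\xi+v^2\tau^2)\pmod\ell .
\]
By Lemma \ref{lem.line}, $L_P=L(\xi-v\tau,\ell)$ is a line module over $A'$. On the chart $b=1$, the corresponding subspace of $S'_1$ is spanned by $x+y-vw$ and $z-aw$, and the chart $a=1$ is similar. So we obtain a closed immersion $E\to\Gr(2,S'_1)$. Since $\zeta\neq1$, Lemma \ref{lem.ext1} gives $\Ext^1_{A'}(L_P,L_{P'})_0=0$ whenever $(a:b)\neq(a':b')$.
\end{proof}

\begin{theorem}\label{thm.CY}
Let $S$ be the algebra generated by $x,y,z,w$ with relations
\[
yx=\zeta xy,\quad zx=\zeta xz,\quad wx=\zeta xw,\quad yz=\zeta zy,\quad yw=\zeta wy,\quad zw=wz .
\]
Then $S$ is a Calabi--Yau quantum polynomial algebra, $f=x^3+y^3+z^3+w^3$ is central, and $A=S/(f)$ is a smooth domain. The group $K_0(\tails A)$ surjects onto $\Pic E$. In particular, $\tails A$ is not a blowup of a quantum plane in any number of points.
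\end{theorem}

\begin{proof}
Write the relations of a skew polynomial algebra as $x_ix_j=p_{ij}x_jx_i$. Such an algebra is Calabi--Yau if and only if $\prod_jp_{ij}=1$ for every $i$ \cite[Example 5.5]{RRZ}. For $S$ these products are $\zeta^{-3}$, $\zeta^3$, $1$ and $1$. Since every $p_{ij}$ is a cube root of unity, $f$ is central.

Let $\sigma$ be the automorphism of $S'$ which multiplies $x,y,z,w$ by $(\sigma_1,\dots,\sigma_4)=(\zeta,\zeta^{-1},1,1)$. It fixes $f$. The Zhang twist has multiplication $r*s=r\,\sigma^{\deg r}(s)$, so it replaces $p_{ij}$ by $p_{ij}\sigma_j/\sigma_i$. This turns the relations of $S'$ into those of $S$. Moreover $x_i*x_i*x_i=\sigma_i^3x_i^3=x_i^3$. Hence $A\cong(A')^\sigma$.

A Zhang twist of a domain is a domain, and $\tails A\simeq\tails A'$ by \cite{Zh}. The remaining assertions follow from Lemma \ref{lem.fermat}, Theorem \ref{thm.K0} and Corollary \ref{cor.K0}.
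\end{proof}

\end{document}
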